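# The spacetime constant mean curvature foliation from a single contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cederbaum and Sakovich proved that an asymptotically Euclidean initial data set with non-zero energy is foliated near infinity by spheres of constant spacetime mean curvature, and that these spheres are unique among asymptotically centered surfaces. We give a short proof under the original decay assumptions. After a rescaling, the equation reads $\Phi=0$ for a map $\Phi$ that is $C^1$-close to the identity. Existence, local uniqueness and the foliation property all follow from this one estimate. The constant mean curvature foliation is not used; it is the special case $K=0$.

## 1. Introduction

### The theorem

Let $(M^3,g,K)$ be a smooth initial data set. Suppose that outside a compact set there is a chart $x$ onto $\{|x|>R\}\subset\mathbb R^3$, with $M\setminus\{|x|>R'\}$ compact for every $R'>R$. Fix $\varepsilon\in(0,\frac12]$ and put $\tau=\frac12+\varepsilon$ and $h=g-\delta$. We assume

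$$
\begin{gathered}
|h|+|x|\,|\partial h|+|x|^2|\partial^2h|+|x|\,|K|+|x|^2|\partial K|\le C_0|x|^{-\tau},\\
\big|\mathrm{Scal}_g-|K|_g^2+(\operatorname{tr}_gK)^2\big|\le C_0|x|^{-3-\varepsilon}.
\end{gathered}\tag{1}
$$

These are the conditions of [2], without the condition on the momentum density, which is not needed. The ADM energy is

$$
E=\frac1{16\pi}\lim_{t\to\infty}\int_{|x|=t}(\partial_ih_{ij}-\partial_jh_{ii})\frac{x^j}{t}\,d\bar\mu .
$$

Surfaces are closed, connected and embedded. We write $\nu,A,H,d\mu$ for the unit normal, second fundamental form (or shape operator), mean curvature and area element. A bar marks their Euclidean versions. With $P=\operatorname{tr}_\Sigma K$, the *spacetime mean curvature* is $\mathcal H=\sqrt{H^2-P^2}$.

Let $\Sigma$ have genus $\gamma$, area $4\pi r^2$ and Euclidean barycenter $z$, and let $\rho=\min_\Sigma|x|$. For $a\in[0,1)$, $b\ge0$ and $\eta\in(0,1]$, the class $\mathcal A(a,b,\eta)$ of *asymptotically centered* surfaces is defined in [2] by

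$$
|z|\le ar+br^{1-\eta},\qquad r^{2+\eta}\le\rho^{2+\tau},\qquad \int_\Sigma H^2d\mu\le16\pi(1-\gamma)+br^{-\eta}.\tag{2}
$$

**Theorem** (Cederbaum–Sakovich [2, Theorems 6.2 and 6.12]). *Assume (1) and $E\ne0$. There are constants $\sigma_0,b_0,R_0$, depending only on $\varepsilon,C_0,R,E$, with the following properties.*

**(A)** *There are a compact set $\mathcal K\subset M$ and a $C^1$-diffeomorphism $\Psi:(\sigma_0,\infty)\times\mathbb S^2\to M\setminus\mathcal K$ such that each $\Sigma^\sigma=\Psi(\sigma,\mathbb S^2)$ is a smooth sphere in $\mathcal A(0,b_0,\varepsilon)$ with $\mathcal H\equiv2/\sigma$.*

**(B)** *For all $a,b,\eta$ there is $\sigma_1=\sigma_1(\varepsilon,C_0,R,E,a,b,\eta)$ such that, for $\sigma>\sigma_1$, every surface in the end $\{|x|>R_0\}$ that belongs to $\mathcal A(a,b,\eta)$ and has $\mathcal H\equiv2/\sigma$ equals $\Sigma^\sigma$.*

This wording makes explicit three points that are tacit in [2].

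- The constants depend on the radius $R$ at which (1) begins.
- Uniqueness means that a class contains no solution other than the leaf. Not every class contains the leaf, as a translated Schwarzschild metric with $a=b=0$ shows.
- The end must start far enough out. Take $K=0$, $\varepsilon=\frac12$ and $g=(1+\frac m{2|x|})^4\delta$ on $|x|>m/2$, with $m$ large. Coordinate spheres just outside the horizon have arbitrarily small constant $H>0$. They belong to $\mathcal A(0,0,\frac12)$, and so do the large coordinate spheres with the same $H$.

The applications to the center of mass in [2] are separate theorems and are not treated here.

### Earlier proofs

For $K=0$ the theorem concerns constant mean curvature (CMC) spheres. It goes back to Huisken–Yau [8] and Ye [15], was extended by Metzger [9] and Huang [7], and was proved under (1) by Nerz [10].

The proof in [2] starts from Nerz's theorem and runs a continuity method along the data $(g,tK)$. It uses:

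- quantitative roundness estimates from [4] and [10];
- expansions of the low eigenvalues of the leaves in terms of the Hawking mass;
- inversion of the non-self-adjoint linearized operator;
- control of the constants in (2) along the deformation;
- a separate lapse estimate for the foliation property.

Tenan [14] gave a second construction for $E>0$, by a curvature flow starting from the CMC leaves. These are the two proofs recorded in the survey [1].

For $K=0$, the shortest proof I know is the Lyapunov–Schmidt argument of Eichmair and Koerber [5], which works in all dimensions. It uses the variational structure of the CMC equation. It also needs decay of *three* derivatives of $g$ to obtain a foliation, so it does not cover (1) even when $K=0$.

### What is new

The contribution is the proof, which needs neither Nerz's theorem nor any of the five steps listed above. As in [15, 7, 5], we separate the translations of a large sphere from its other deformations. The simplification comes from three observations.

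1. The translational part of the equation can be computed by the divergence theorem *on the unknown surface itself* (Lemma 1). On round spheres such identities are known [7, 5]. Our remainder contains no second derivatives of $g$, so it can be differentiated under (1).
2. If the height of the surface over the unit sphere is measured in units of $\sigma^{-1/2}$, the whole system is a $C^1$-small perturbation of the identity (Proposition 2). No reduced problem has to be solved.
3. Uniqueness then requires only qualitative roundness, which follows from the interior Schauder estimate (Lemma 4).

### Standard tools

Besides calculus in Banach spaces, the first variation of area, the Gauss equation and Gauss–Bonnet, we use the following textbook facts.

**(T1)** $W^{2,4}(\mathbb S^2)$ embeds in $C^{1,1/2}(\mathbb S^2)$. Let $\Pi$ be the $L^2$-orthogonal projection onto the complement of the coordinate functions $\omega_1,\omega_2,\omega_3$. Then $L=-\Delta-2$ is an isomorphism $\Pi W^{2,4}\to\Pi L^4$.

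**(T2)** Let $a^{ij}\partial_{ij}f=\varphi$ be uniformly elliptic on a disc, with $f\in W^{2,4}$ and $a^{ij},\varphi\in C^{k,1/2}$. Then $f$ is $C^{k+2,1/2}$ on the concentric disc of half the radius. Its norm there is bounded in terms of $\sup|f|$, the radius, the ellipticity and the norms of $a^{ij},\varphi$ [6, Chapter 6 and Theorem 9.19].

**(T3)** A closed surface in $\mathbb R^3$ with $|\bar A|\le1$ contains, around each point, a graph over a tangent disc of universal radius, with universally bounded $C^2$ norm [3, Chapter 2].

**(T4)** (Hadamard) A closed surface in $\mathbb R^3$ with positive Gauss curvature bounds a convex body, and its Gauss map is a diffeomorphism.

## 2. The equation

Cut $h$ off in $R+1\le|x|\le R+2$, so that it becomes a smooth tensor on $\mathbb R^3$. All our surfaces lie in $|x|>R+2$, where $h$ is unchanged. Using the Euclidean trace and divergence, put

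$$
T=h-(\operatorname{tr}h)\delta,\qquad s=\operatorname{div}\operatorname{div}T .
$$

Near infinity, $\mathrm{Scal}_g=s+O(|h||\partial^2h|+|\partial h|^2)$. Hence (1), the divergence theorem and the definition of $E$ give

$$
|s|\le C(1+|x|)^{-3-\varepsilon},\qquad \int_{\mathbb R^3}s\,dx=16\pi E.\tag{3}
$$

**Rescaling.** Put $h_\sigma(y)=h(\sigma y)$, $g_\sigma=\delta+h_\sigma$, $K_\sigma(y)=\sigma K(\sigma y)$ and $s_\sigma(y)=\sigma^2s(\sigma y)$. A surface $\sigma S$ has $\mathcal H\equiv2/\sigma$ and $H>0$ exactly when $S$ satisfies

$$
F:=H-\sqrt{4+P^2}=0
$$

with respect to $(g_\sigma,K_\sigma)$. The data enter $F$ only through $q_\sigma=(h_\sigma,\partial h_\sigma,K_\sigma)$. On any fixed annulus $0<c\le|y|\le3$, and for large $\sigma$, (1) gives

$$
|q_\sigma|+|\partial_yq_\sigma|+|\sigma\partial_\sigma q_\sigma|\le C\sigma^{-\tau}.\tag{4}
$$

**Graphs.** For $\xi\in\mathbb R^3$ and small $u\in W^{2,4}(\mathbb S^2)$, let $S(\xi,u)$ be the surface parametrized by

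$$
X(\omega)=\xi+(1+u(\omega))\,\omega ,
$$

with outward normal. Let $\Omega$ be the region it encloses. The Euclidean geometry of $S(\xi,u)$ is given by

$$
\begin{aligned}
\bar\nu\,d\bar\mu&=(1+u)\big((1+u)\omega-\nabla u\big)\,d\omega,\\
\bar A&=\frac{(1+u)^2g_{\mathbb S^2}+2\,du\otimes du-(1+u)\nabla^2u}{\sqrt{(1+u)^2+|\nabla u|^2}} .
\end{aligned}\tag{5}
$$

Write $w=(u,\nabla u)$ and $q=q_\sigma\circ X$. We use $[f]$ and $[f_1,f_2]$ for linear and bilinear expressions whose coefficients are universal smooth functions of $(\omega,w,q)$, defined for $(w,q)$ near $0$.

The function $F$ is affine in $\nabla^2u$, with coefficients of this kind. When $q=0$ it equals $\bar H-2$, whose linearization at $u=0$ is $L$. Taylor's theorem therefore gives

$$
F=Lu+[q]+[w,w]+[w,\nabla^2u]+[q,\nabla^2u].\tag{6}
$$

**The translational part.** Since $L$ annihilates the $\omega_i$, three components of $F$ need a closer look. Define $B\in\mathbb R^3$ by

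$$
B\cdot e=\int_{S(\xi,u)}F\,g_\sigma(\nu,e)\,d\mu\qquad(e\in\mathbb R^3).
$$

Contracting the volume form with $e$ shows that

$$
g_\sigma(\nu,e)\,d\mu=\sqrt{\det g_\sigma}\;e\cdot\bar\nu\,d\bar\mu=e\cdot\big(\omega+[w]+[q]\big)\,d\omega.\tag{7}
$$

**Lemma 1.**
$$
B=-\frac12\int_\Omega(y-\xi)\,s_\sigma\,dy+\int_{\mathbb S^2}\big([q,q]+[q,w]\big)\,d\omega .
$$

*Proof.* By approximation we may take $u$ smooth. In this proof $g,h,T,s$ denote the rescaled objects, and in integrals over $\mathbb S^2$ they are evaluated at $X(\omega)$. Write $\simeq$ for equality up to terms $\int([q,q]+[q,w])\,d\omega$. Up to such terms, the coefficients of any integrand $[q]$ may be frozen at $(w,q)=0$.

The first variation of area under translation by $e$ gives

$$
\int_SH\,g(\nu,e)\,d\mu=\frac12\int_S\operatorname{tr}_S(\partial_eh)\,d\mu\simeq-\frac12\int_{\mathbb S^2}\partial_eT(\omega,\omega)\,d\omega .
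$$

By (7), together with $\int_S\bar\nu\,d\bar\mu=0$ and $\operatorname{tr}T=-2\operatorname{tr}h$,

$$
2\int_Sg(\nu,e)\,d\mu=2\int_S\big(\sqrt{\det g}-1\big)\,e\cdot\bar\nu\,d\bar\mu\simeq-\frac12\int_{\mathbb S^2}(\operatorname{tr}T)\,e\cdot\omega\,d\omega .
$$

Since $\sqrt{4+P^2}=2+[q,q]$, we obtain

$$
-2B\cdot e\simeq\int_{\mathbb S^2}\big(\partial_eT(\omega,\omega)-(\operatorname{tr}T)\,e\cdot\omega\big)\,d\omega.\tag{8}
$$

Now put $p=y-\xi$ and consider the vector field

$$
Y=(\partial_eT)p-(\operatorname{tr}T)\,e+(p\cdot e)\operatorname{div}T-(p\cdot\operatorname{div}T)\,e .
$$

The first two terms together have divergence $p\cdot\partial_e\operatorname{div}T$. The last two have divergence $(p\cdot e)s-p\cdot\partial_e\operatorname{div}T$. Thus $\operatorname{div}Y=(p\cdot e)s$.

On $S$ we have $p=(1+u)\omega$, so $Y=[q]$, and the last two terms cancel in $Y\cdot\omega$. By (8),

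$$
\int_\Omega(p\cdot e)\,s\,dy=\int_SY\cdot\bar\nu\,d\bar\mu\simeq\int_{\mathbb S^2}Y\cdot\omega\,d\omega\simeq-2B\cdot e.\qquad\square
$$

## 3. Existence

Give $\mathbb R^3\times\Pi W^{2,4}$ the norm $\max(|\xi|,\|v\|_{W^{2,4}})$. Fix $\alpha\in[\frac12,1)$ and let $\mathcal D_\alpha$ be the closed ball of radius $\alpha$ about $0$. In this section, constants and lower bounds for $\sigma$ depend only on $\varepsilon,C_0,R,E,\alpha$.

For $(\xi,v)\in\mathcal D_\alpha$, compute $F$ and $B$ on the surface $S(\xi,u)$ with $u=\sigma^{-1/2}v$, and set

$$
\Phi_\sigma(\xi,v)=\Big(\frac{\sigma}{8\pi E}\,B,\ \ \sigma^{1/2}L^{-1}\Pi F\Big).
$$

For large $\sigma$ we have

$$
\{|y|<\tfrac{1-\alpha}2\}\subset\Omega\subset\{|y|<3\},\tag{9}
$$

so (4) holds along the surface and $\Phi_\sigma$ is defined.

Say that a map $f(\sigma,\xi,v)$ with values in a Banach space is $\mathcal O(\sigma^{-k})$ if it is $C^1$ and

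$$
\|f\|+\|\sigma\partial_\sigma f\|+\|D_{(\xi,v)}f\|\le C\sigma^{-k}\quad\text{on }\mathcal D_\alpha .
$$

**Proposition 2.** *We have $\Phi_\sigma(\xi,v)=(\xi,v)+\mathcal O(\sigma^{-\varepsilon})$. For large $\sigma$, $\Phi_\sigma(\xi,v)=0$ if and only if $F=0$.*

*Proof.* By (T1), (4) and the chain rule,

$$
w=\mathcal O(\sigma^{-1/2})\ \text{ in }C^0,\qquad \nabla^2u=\mathcal O(\sigma^{-1/2})\ \text{ in }L^4,\qquad q=\mathcal O(\sigma^{-\tau})\ \text{ in }C^0 .
$$

The coefficients of the brackets are therefore $\mathcal O(1)$ in $C^0$, and exponents add under multiplication. Since $\tau\le1$, formula (6) gives $F=Lu+\mathcal O(\sigma^{-\tau})$ in $L^4$. So the second component of $\Phi_\sigma$ is $v+\mathcal O(\sigma^{-\varepsilon})$.

The remainder in Lemma 1 is $\mathcal O(\sigma^{-\tau-1/2})=\mathcal O(\sigma^{-1-\varepsilon})$. Substituting $x=\sigma y$ gives

$$
\sigma B=\frac\xi2\int_{\sigma\Omega}s\,dx-\frac1{2\sigma}\int_{\sigma\Omega}x\,s\,dx+\mathcal O(\sigma^{-\varepsilon}).
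$$

We claim that

$$
\int_{\sigma\Omega}s\,dx=16\pi E+\mathcal O(\sigma^{-\varepsilon}),\qquad\int_{\sigma\Omega}x\,s\,dx=\mathcal O(\sigma^{1-\varepsilon}).
$$

The undifferentiated bounds follow from (3) and (9). The integrands do not depend on $(\sigma,\xi,v)$, so each derivative is the boundary integral of the integrand times the normal velocity. The boundary has area $O(\sigma^2)$ and moves with velocity $O(\sigma)$ under $\sigma\partial_\sigma$ and $D_{(\xi,v)}$. On it, $|s|\le C\sigma^{-3-\varepsilon}$ and $|x|\le3\sigma$. This proves the claim, and hence $\sigma B=8\pi E\,\xi+\mathcal O(\sigma^{-\varepsilon})$.

Clearly $F=0$ implies $\Phi_\sigma=0$. Conversely, if $\Phi_\sigma=0$, then $\Pi F=0$, so $F=e\cdot\omega$ for some $e\in\mathbb R^3$. By (7),

$$
0=B\cdot e=\big(\tfrac{4\pi}3+O(\sigma^{-1/2})\big)|e|^2 ,
$$

so $e=0$. $\square$

For large $\sigma$, the proposition shows that $\mathrm{id}-\Phi_\sigma$ maps $\mathcal D_\alpha$ into itself with Lipschitz constant at most $\frac12$. Therefore

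$$
\Phi_\sigma\text{ has exactly one zero }(\xi_\sigma,v_\sigma)\text{ in }\mathcal D_\alpha.\tag{10}
$$

**Proof of (A).** Take $\alpha=\frac12$. The zero has norm $O(\sigma^{-\varepsilon})$. Since $\|(D\Phi_\sigma)^{-1}\|\le2$, the implicit function theorem shows that it is $C^1$ in $\sigma$, with $\sigma\partial_\sigma(\xi_\sigma,v_\sigma)=O(\sigma^{-\varepsilon})$. With $u_\sigma=\sigma^{-1/2}v_\sigma$, this gives

$$
|\xi_\sigma|+|\sigma\partial_\sigma\xi_\sigma|\le C\sigma^{-\varepsilon},\qquad\|u_\sigma\|_{C^1}+\|\sigma\partial_\sigma u_\sigma\|_{C^1}\le C\sigma^{-\tau}.\tag{11}
$$

The sphere $\Sigma^\sigma=\sigma S(\xi_\sigma,u_\sigma)$ has $\mathcal H\equiv2/\sigma$. It is smooth by repeated use of (T2).

To see that these spheres foliate, define a $C^1$ map $\psi$ outside a ball by

$$
\psi(\sigma\omega)=\sigma\big(\xi_\sigma+u_\sigma(\omega)\omega\big).
$$

By (11), $|\psi(x)|/|x|+|D\psi(x)|\le C|x|^{-\varepsilon}$. Let $\chi$ be a cutoff with $\chi=0$ for $|x|\le\sigma_0/2$, $\chi=1$ for $|x|\ge\sigma_0$, and $|D\chi|\le C/\sigma_0$. If $\sigma_0$ is large, then $|D(\chi\psi)|\le\frac12$ everywhere. Hence $\mathrm{id}+\chi\psi$ is a $C^1$-diffeomorphism of $\mathbb R^3$.

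For $\sigma>\sigma_0$ it maps $\{|x|=\sigma\}$ onto $\Sigma^\sigma$. So $\Psi(\sigma,\omega)=\sigma\omega+\psi(\sigma\omega)$ is a $C^1$-diffeomorphism onto the complement of a compact set.

Finally, (1) and (11) show that $\Sigma^\sigma$ has $r=\sigma(1+O(\sigma^{-\tau}))$, $|z|\le C\sigma^{1-\varepsilon}$, $\rho\ge\sigma/2$ and

$$
\int H^2d\mu=16\pi\frac{r^2}{\sigma^2}+\int P^2d\mu=16\pi+O(\sigma^{-\tau}).
$$

Thus $\Sigma^\sigma\in\mathcal A(0,b_0,\varepsilon)$ if $b_0$ and $\sigma_0$ are large. $\square$

## 4. Uniqueness

Throughout this section, $\Sigma\subset\{|x|>R_0\}$ belongs to $\mathcal A(a,b,\eta)$ and has $\mathcal H\equiv2/\sigma$. We take $R_0\ge R+2$ so large that $|h|\le\frac12$ in this region. We will show that $\Sigma$ is covered by (10).

Since $\rho\ge1$, the second condition in (2) gives $r\le\rho^{1+\tau/2}$. Hence

$$
r\rho^{-1-\tau}\le\rho^{-\tau/2},\qquad r^2\rho^{-2-\tau}\le r^{-\eta}.\tag{12}
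$$

We first exclude surfaces of small area, by the usual monotonicity argument (compare [13]).

**Lemma 3.** *If $R_0$ is large in terms of $\varepsilon$ and $C_0$, then $r\ge c\sigma$ for a universal $c>0$.*

*Proof.* Let $\beta=\max_\Sigma(|H|+|\partial g|)$. Fix $x_0\in\Sigma$ and $t>0$, and put $V=x-x_0$, $d=|V|_g$ and $\phi=(d^2+t^2)^{-1/2}$. Along $\Sigma$ we have $\nabla V=\mathrm{id}+O(\beta d)$ and $d\,\phi\le1$. So, for $j=1,2$,

$$
\operatorname{div}_\Sigma(\phi^jV)\ge\phi^j(2-jd^2\phi^2)-C\beta\phi^{j-1}.
$$

The integral of the left side is $\int H\phi^jg(V,\nu)\le\beta\int\phi^{j-1}$. Using first $j=2$ and then $j=1$, we get

$$
\int_\Sigma2t^2\phi^4\,d\mu\le C\beta\int_\Sigma\phi\,d\mu\le C\beta^2r^2 .
$$

The left side tends to $2\pi$ as $t\to0$, so $\beta r$ is bounded below by a universal positive constant. On the other hand, $|H|\le2/\sigma+|P|$, so (1) and (12) give $\beta r\le2r/\sigma+CR_0^{-\tau/2}$. $\square$

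In the next lemma, $o(1)$ denotes a quantity that tends to $0$ as $r\to\infty$, at a rate depending only on $\varepsilon,C_0,a,b,\eta$.

**Lemma 4.** *If $r$ is large, then $\Sigma=\sigma S(\xi,u)$ with*

$$
|\xi|\le a+o(1),\qquad u=\Pi u,\qquad\|u\|_{C^2}=o(1),
$$

*and $H>0$ for the outward normal.*

*Proof. Step 1: roundness in $L^2$.* Consider $S=\Sigma/r$ in the data $(g_r,K_r)$, where it has area $4\pi$. Since $\rho\to\infty$ as $r\to\infty$, (1) and (12) give

$$
|q_r|+|\partial q_r|=o(1)\quad\text{along }S.\tag{13}
$$

Put $\kappa=r/\sigma$. As $H^2=4\kappa^2+P^2>0$, we can choose the normal so that

$$
H=\sqrt{4\kappa^2+P^2}=2\kappa+o(1).
$$

The third condition in (2) gives $\kappa\le1+o(1)$. By the same condition, the Gauss equation, Gauss–Bonnet and (13), the trace-free part $A^\circ$ of $A$ satisfies

$$
\int_S|A^\circ|^2d\mu=\frac12\int_SH^2d\mu-8\pi(1-\gamma)+o(1)=o(1).
$$

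Also $|\bar A-A|\le o(1)(1+|A|)$ by (13). Therefore $Q=\bar A-\kappa\,\mathrm{id}$ satisfies $\int_S|Q|^2d\bar\mu=o(1)$.

*Step 2: pointwise roundness.* Let $\Lambda=1+\max_S|\bar A|$, and dilate the surface and the data by $\Lambda$. Since $\Lambda\ge1$, (13) persists. By (T3), around each point the dilated surface contains the graph of a function $f$ over a disc of fixed radius, with $\|f\|_{C^2}\le C$.

In this graph, the equation $H=\sqrt{4\kappa^2\Lambda^{-2}+P^2}$ takes the uniformly elliptic form $a^{ij}\partial_{ij}f=\varphi$. The functions $a^{ij}$ and $\varphi$ are uniformly bounded and uniformly Lipschitz. Indeed, $Df$ and $q$ are so along the graph, and $t\mapsto\sqrt{c^2+t^2}$ is $1$-Lipschitz for every $c$. By (T2), $f$ is uniformly bounded in $C^{2,1/2}$ on a smaller disc.

Thus $|Q|/\Lambda$ is uniformly Hölder continuous on that disc. Its $L^2$ norm there is $o(1)$, by Step 1 and scale invariance. So its value at the center is $o(1)$.

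The center was arbitrary, so $\max_S|Q|\le o(1)\Lambda$. Since $\Lambda\le C+\max_S|Q|$, we conclude that $\Lambda\le C$ and $\max_S|Q|=o(1)$.

*Step 3: closeness to a unit sphere.* The Gauss map of a closed embedded surface is onto. Hence

$$
4\pi\le\int_S|\det\bar A|\,d\bar\mu=4\pi\kappa^2+o(1),
$$

and so $\kappa=1+o(1)$. From now on let $S=\Sigma/\sigma$. Its Euclidean shape operator is $\mathrm{id}+o(1)$.

By (T4), $S$ bounds a convex body $\Omega$, our normal points outward, and $\bar\nu:S\to\mathbb S^2$ is a diffeomorphism. Let $y$ be the position vector. As a function of $\bar\nu\in\mathbb S^2$, the vector $y-\bar\nu$ has differential $\bar A^{-1}-\mathrm{id}=o(1)$. Its Euclidean mean over $S$ is $\zeta=z/\sigma$. Using the first condition in (2), we get

$$
y=\zeta+\bar\nu+o(1)\ \text{ on }S,\qquad|\zeta|\le a+o(1).\tag{14}
$$

In particular, $\Omega$ lies between two balls about $\zeta$ of radii $1\pm o(1)$.

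*Step 4: choice of the center.* Let $\xi$ be a maximum point of the Newtonian potential $U(p)=\int_\Omega|y-p|^{-1}dy$. (Centers of this kind are familiar in convex geometry [11, 12].) The $C^1$ function $U$ is uniformly within $o(1)$ of the potential of the unit ball about $\zeta$, which strictly decreases with $|p-\zeta|$. Hence $\xi=\zeta+o(1)$.

By convexity, $S=S(\xi,u)$ for a smooth function $u$. Polar coordinates about $\xi$ give

$$
0=\nabla U(\xi)=\int_\Omega\frac{y-\xi}{|y-\xi|^3}\,dy=\int_{\mathbb S^2}(1+u)\,\omega\,d\omega ,
$$

that is, $u=\Pi u$. By (14), $u=o(1)$ and $\bar\nu=\omega+o(1)$. The first formula in (5) now gives $\nabla u=o(1)$, and the second gives $\nabla^2u=o(1)$. $\square$

**Proof of (B).** Put $\alpha=(1+a)/2$ and let $\sigma$ be large. By Lemma 3, $r$ is large. By Lemma 4, $\Sigma=\sigma S(\xi,u)$, where $|\xi|\le\alpha$, $u=\Pi u$, $\|u\|_{W^{2,4}}=o(1)$ and $F=0$. From (T1), (4) and (6),

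$$
\|u\|_{W^{2,4}}\le C\|Lu\|_{L^4}\le C\sigma^{-\tau}+C\|u\|_{W^{2,4}}^2 .
$$

The last term can be absorbed on the left. Thus $v=\sigma^{1/2}u$ satisfies $\|v\|_{W^{2,4}}\le C\sigma^{-\varepsilon}\le\alpha$, and $(\xi,v)$ is a zero of $\Phi_\sigma$ in $\mathcal D_\alpha$.

The zero that defines $\Sigma^\sigma$ lies in $\mathcal D_{1/2}\subset\mathcal D_\alpha$. By (10) the two zeros coincide, so $\Sigma=\Sigma^\sigma$. $\square$
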